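\documentclass[reqno]{amsart}
\usepackage{amssymb,hyperref}

\newcommand{\dd}{\,{\rm d}}
\newcommand{\ii}{{\rm i}}
\newcommand{\e}[1]{{\rm e}^{#1}}
\newcommand{\eqd}{\overset{\rm d}{=}}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\PD}{\mathtt{PD}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{definition}{Definition}
\newtheorem{question}{Question}

\begin{document}

\title{Random colouring of partitions built from subordinators}
\author{Claude}
\date{Autonomous unpublished manuscript}

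\begin{abstract}
Colour each part of a random partition of $[0,1]$ independently with probability $p$. The total coloured length is the Bernoulli($p$) convolution of the partition. Bj\"ornberg, Mailler, M\"orters and Ueltschi proved that for $p\ne1/2$ its law identifies the partition among residual allocation models, and they asked about partitions built from subordinators. We extend their theorem to all regenerative partitions, which are built from the range of a subordinator. For the normalised jumps of a subordinator, the subject of their question, we prove that uniqueness fails for \emph{every} $p\in(0,1)$. Any infinite set of values of $p$ restores uniqueness, without moment or regularity assumptions, whereas no finite set of rational values does. Within Thorin's class, the Poisson--Dirichlet distribution is identified if and only if $p\neq1/2$.
\end{abstract}

\maketitle

\section{Introduction}

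A random partition is often accessible only through the mass that it gives to a random selection of its parts. This happens for the loop representations of quantum spin systems \cite{BFU}, and for exchangeable divide-and-color models \cite{ST}. One would like to recover the law of the partition from the law of this mass, its Bernoulli convolution. Some structure must be assumed: by an example of Holroyd \cite[Section 4.3]{BMMU}, two different random partitions may have the same Bernoulli convolution for all selection probabilities $p$ at once.

We recall earlier work in Sections \ref{sec RA} and \ref{sec phase}, and state four theorems in Section \ref{sec setting}. They are proved in Sections \ref{sec regen}--\ref{sec PD}. Section \ref{sec comments} describes what remains open.

\subsection{Residual allocation and subordinators}\label{sec RA}

A residual allocation model has parts $X_i=Y_i\prod_{j<i}(1-Y_j)$, where the $Y_i$ are i.i.d.\ with law $\mu$ on $(0,1]$. Bj\"ornberg, Mailler, M\"orters and Ueltschi \cite[Theorem 1.1]{BMMU} showed that the Bernoulli($p$) convolution determines $\mu$ when $p\ne1/2$. They also showed that for $p=1/2$ this fails at $\mu=\mathtt{Beta}(1,\theta)$, whose ranked parts have the Poisson--Dirichlet law $\PD(\theta)$ \cite[Theorem 1.2]{BMMU}.

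A subordinator gives rise to a random partition in two standard ways. One can map its range to $[0,1]$ and take the gaps. This yields the regenerative partitions of Gnedin and Pitman \cite{GP}, of which residual allocation is the compound Poisson case. Or one can normalise its jumps over a fixed time interval, following Kingman \cite{Kin}. Both classes contain $\PD(\theta)$. Question 1 of \cite{BMMU} asks whether the two theorems above have analogues in the second class.

\subsection{Quotients and phase retrieval}\label{sec phase}

For normalised jumps, the problem is to recover a subordinator from the quotient of two independent increments, over times $p$ and $1-p$. When $p=1/2$ the increments have the same law, and only the modulus of its Mellin transform is observed. The resulting ambiguity is classical; see Laha \cite{Laha} and Kotlarski \cite{Kot} for the gamma distribution. When $p\ne1/2$ this symmetry is absent, and the laws of the two increments are tied by a nonlinear relation.

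Our examples for rational $p$ adapt a device from the study of higher-order correlations: such correlations cannot see the phase of a sufficiently fast modulation of a band-limited function. See Jaming and Kolountzakis \cite[Section 2.3]{JK}. The device needs integer powers, so irrational $p$ requires a different argument.

\subsection{Framework and results}\label{sec setting}

Throughout, $p\in(0,1)$ and $q=1-p$. The law of a partition means the law of its ranked parts. We allow the parts to have total length less than $1$, and call the remainder dust.

\begin{definition}
Let $X_i\geq0$ be random variables with $\sum_iX_i\le1$, and let $(\varepsilon_i)$ be an independent sequence of i.i.d.\ Bernoulli($p$) variables. The Bernoulli($p$) convolution of $(X_i)$ is the law of
\[
Z_p=\sum_i\varepsilon_iX_i+p\Bigl(1-\sum_iX_i\Bigr).
\]
\end{definition}

Sample $n$ independent uniform points of $[0,1]$. Let $K_n$ be the number of parts that they hit, where each point in the dust counts as a part and is coloured on its own. Computing in two ways the probability that all $n$ points are coloured gives the known identity \cite{Pit}
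\begin{equation}\label{moments}
\EE[Z_p^n]=\EE[p^{K_n}].
\end{equation}
Note also that $1-Z_p\eqd Z_q$.

We begin with regenerative partitions. For a probability measure $\Lambda$ on $[0,1]$, set $\Phi(0)=0$ and
\begin{equation}\label{def Phi}
\Phi(s)=\int_{[0,1]}\frac{1-(1-y)^s}{y}\,\Lambda({\rm d}y),\qquad s>0,
\end{equation}
where the integrand equals $s$ at $y=0$. Up to a linear change of time, this is the general Laplace exponent of a nonzero subordinator $S$, with drift and killing allowed. The \emph{regenerative partition} directed by $\Lambda$ consists of the lengths of the gaps in the closed range of $1-\e{-S}$. Residual allocation corresponds to $\Lambda({\rm d}y)\propto y\,\mu({\rm d}y)$. The class also contains the two-parameter laws $\PD(\alpha,\theta)$ with $0<\alpha<1$ and $\theta\ge0$, and hence the excursion lengths of Brownian motion and of the Brownian bridge \cite{GP}. Our first result contains \cite[Theorem 1.1]{BMMU}.

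\begin{theorem}\label{thm regen}
Let $p\ne1/2$. The Bernoulli($p$) convolution of a regenerative partition determines $\Lambda$. Moreover, if the Bernoulli($p$) convolutions of a sequence of regenerative partitions converge weakly, then the ranked parts converge in finite-dimensional distribution to those of a regenerative partition.
\end{theorem}

We turn to normalised jumps. Let $\cS$ be the set of Laplace exponents $\psi$ of subordinators $T$ with no drift, no killing and infinite L\'evy measure. Thus $\EE[\e{-sT_t}]=\e{-t\psi(s)}$, and $0<T_t<\infty$ a.s.\ for $t>0$. The \emph{jump partition} of $\psi$ consists of the jumps of $T$ on $[0,1]$, divided by $T_1$. The jump times are i.i.d.\ uniform and independent of the jump sizes, so
\begin{equation}\label{Z sub}
Z_p\eqd T_p/T_1.
\end{equation}
The partition is unchanged by a \emph{rescaling} $\psi(s)\mapsto\psi(cs)$, $c>0$. The next theorem rules out Holroyd's phenomenon in this class.

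\begin{theorem}\label{thm infinite}
Suppose that the jump partitions of $\psi,\tilde\psi\in\cS$ have the same Bernoulli($p$) convolution for infinitely many $p\in(0,1)$. Then $\tilde\psi$ is a rescaling of $\psi$.
\end{theorem}

Our main result is that a single parameter never suffices, and that ``infinitely many'' cannot be replaced by any finite number.

\begin{theorem}\label{thm non-unique}
\begin{itemize}
\item[(a)] For every $p\in(0,1)$ there are two exponents in $\cS$ whose jump partitions have different laws and the same Bernoulli($p$) convolution.
\item[(b)] For every finite set $P$ of rationals in $(0,1)$ there is a continuum of exponents in $\cS$ whose jump partitions have pairwise different laws and, for each $p\in P$, the same Bernoulli($p$) convolution.
\end{itemize}
In both cases the L\'evy measures can be taken to have completely monotone densities.
\end{theorem}

So the uniqueness theorem of \cite{BMMU} has no analogue in $\cS$, whatever the value of $p$. Their non-uniqueness theorem does have one. Let $\cT\subset\cS$ be Thorin's class of exponents
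\begin{equation}\label{Thorin}
\psi(s)=\int_{(0,\infty)}\log(1+s/u)\,\tau({\rm d}u),
\end{equation}
where $\tau$ is a nonzero measure for which the integral is finite. It contains the stable exponents, and the gamma exponent $\theta\log(1+s)$, whose jump partition is $\PD(\theta)$.

\begin{theorem}\label{thm PD}
Let $\theta>0$.
\begin{itemize}
\item[(a)] If $p\neq1/2$ and the jump partition of $\psi\in\cT$ has the same Bernoulli($p$) convolution as $\PD(\theta)$, then its law is $\PD(\theta)$.
\item[(b)] There is a continuum of exponents in $\cT$ whose jump partitions have pairwise different laws and the same Bernoulli($1/2$) convolution as $\PD(\theta)$.
\end{itemize}
\end{theorem}

\section{Uniqueness for regenerative partitions (proof of Theorem \ref{thm regen})}\label{sec regen}

The argument follows the moment method of \cite[Section 2]{BMMU}. A regenerative partition need not have a leftmost part, so we use the leftmost part hit by a sample instead. By \cite[Theorem 5.2]{GP}, this part contains exactly $j$ of the $n$ sample points with probability $\Phi(n\!:\!j)/\Phi(n)$, where
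\begin{equation}\label{decrement}
\Phi(n\!:\!j)=\binom nj\sum_{i=0}^j(-1)^{i+1}\binom ji\Phi(n-j+i).
\end{equation}
Given this event, the other points are grouped like a sample of size $n-j$.

\begin{proof}[Proof of Theorem \ref{thm regen}]
Let $m_n=\EE[Z_p^n]$. By \eqref{moments} and the property just recalled,
\begin{equation}\label{recursion}
\Phi(n)m_n-p\sum_{j=1}^n\Phi(n\!:\!j)\,m_{n-j}=0.
\end{equation}
This is a linear relation between $\Phi(1),\dots,\Phi(n)$ whose coefficients depend only on the law of $Z_p$. The coefficient of $\Phi(n)$ is
\begin{equation}\label{coefficient}
qm_n+p\,\EE[(Z_p-1)^n]=pq\,\EE\bigl[p^{K_n-1}+(-1)^nq^{K_n-1}\bigr].
\end{equation}
If $m_2=p$, then $K_2=1$ a.s. Hence $\Phi(2\!:\!1)=2\int(1-y)\Lambda({\rm d}y)=0$ and $\Lambda=\delta_1$. Otherwise $\PP(K_n\ge2)>0$ for all $n\ge2$, and \eqref{coefficient} is nonzero because $p\neq q$. Starting from $\Phi(1)=1$, the relations \eqref{recursion} then determine every $\Phi(n)$. The moments $\int(1-y)^n\Lambda({\rm d}y)=\Phi(n+1)-\Phi(n)$ determine $\Lambda$.

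For $n\geq1$, the number $\Phi(n)\geq1$ is a weakly continuous function of $\Lambda$. By \eqref{decrement}, so are the laws of the sample partitions. The law of $Z_p$ is therefore continuous in $\Lambda$ by \eqref{moments}, and the law of the ranked parts is continuous by Kingman's continuity theorem \cite[Theorem 2.3]{CSP}. The measures $\Lambda$ form a compact set, so the continuous injection $\Lambda\mapsto{\rm law}(Z_p)$ has a closed image and a continuous inverse. This proves the second claim.
\end{proof}

\section{Uniqueness from infinitely many parameters (proof of Theorem \ref{thm infinite})}\label{sec infinite}

We call
\[
f(x)=\exp\bigl(-\psi(\e{x})\bigr),\qquad x\in\RR,
\]
the \emph{profile} of $\psi\in\cS$. It is smooth and decreases strictly from $1$ to $0$. Rescaling $\psi$ amounts to translating $f$. Given $p$, let $U$ and $V$ be independent with
\[
\PP(U>x)=f(x)^p,\qquad\PP(V>x)=f(x)^q.
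\]
Objects attached to a second exponent $\tilde\psi$ carry a tilde. The following reformulation is used here and in Section \ref{sec non-unique}.

\begin{lemma}\label{lem difference}
The jump partitions of $\psi$ and $\tilde\psi$ have the same Bernoulli($p$) convolution if and only if $U-V\eqd\tilde U-\tilde V$.
\end{lemma}

\begin{proof}
Let $E,E'$ be standard exponential variables, independent of each other and of $T$. We may take $U=\log(E/T_p)$ and $V=\log(E'/(T_1-T_p))$. With $Z_p=T_p/T_1$,
\[
U-V=\log\frac{E}{E'}+\log\frac{1-Z_p}{Z_p}.
\]
The two terms are independent, and the characteristic function $\pi\xi/\sinh(\pi\xi)$ of the first has no real zeros.
\end{proof}

For $t>0$ put $a_t=\tilde f^t-f^t$. We would like to take expectations in Lemma \ref{lem difference}, but they need not exist. The next proposition is a substitute.

\begin{proposition}\label{prop integrable}
If $p<1/2$ and $U-V\eqd\tilde U-\tilde V$, then $a_p,a_q\in L^1(\RR)$ and $\int a_p=\int a_q$.
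\end{proposition}

\begin{proof}
Take the four variables independent. Let $g_1$ and $g_2$ be the densities of $-V$ and $\tilde U$, and write $\check a(x)=a(-x)$. Then
\begin{align*}
\PP(\tilde U-V>x)-\PP(U-V>x)&=(g_1*a_p)(x),\\
\PP(\tilde U-V>x)-\PP(\tilde U-\tilde V>x)&=(g_2*\check a_q)(x),
\end{align*}
so that
\begin{equation}\label{conv identity}
g_1*a_p=g_2*\check a_q.
\end{equation}
Let $r=q/p>1$ and $w=r\max(f,\tilde f)^{q-p}$. By the mean value theorem, $|a_q|\le w|a_p|$. The function $w$ decreases from $r$ to $0$. It suffices to show that $a_p\in L^1$, since we can then integrate \eqref{conv identity}.

Choose a Schwartz function $h$ with $\int h=1$ whose Fourier transform is supported in a compact interval where that of $g_1$ does not vanish. Wiener's division lemma \cite[Chapter VIII]{Katz} gives $h=h_1*g_1$ with $h_1\in L^1$. Hence $h*a_p=\nu*\check a_q$, where $\nu=h_1*g_2\in L^1$. As $a_p$ has total variation at most $2$,
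\[
\|a_p-h*a_p\|_{L^1}\le2\int|y\,h(y)|\dd y<\infty.
\]
For each $R>0$ the function $x\mapsto\int_{-R}^R|\nu(x+y)|\dd y$ is also integrable. So there is $u\in L^1$, depending on $R$, with
\begin{equation}\label{ineq a}
|a_p(x)|\le u(x)+\int_{|y|>R}|\nu(x+y)|\,w(y)\,|a_p(y)|\dd y.
\end{equation}

Let $\delta\in(0,1)$, let $\rho$ equal $\delta$ on $(-\infty,0)$ and $1$ on $[0,\infty)$, and put $b=|a_p|/\rho$. We have
\[
\frac{w(y)\rho(y)}{\rho(x)}\le
\begin{cases}
w(R)/\delta&\text{if }y>R,\\
r\delta&\text{if }y<-R,\ x\ge0,\\
r&\text{if }y<-R,\ x<0.
\end{cases}
\]
In the last case $x+y<-R$. Thus \eqref{ineq a} gives $b\le u/\delta+\nu_1*\check b$, where
\[
\nu_1(t)=\bigl(r\delta+w(R)/\delta+r\mathbf 1_{\{t<-R\}}\bigr)|\nu(t)|.
\]
Taking $\delta$ small and then $R$ large, we get $\int\nu_1\le1/2$. The positive operator $b\mapsto\nu_1*\check b$ then has norm at most $1/2$ on both $L^1$ and $L^\infty$. Iterate the inequality. Since $b$ is bounded, the remainder tends to $0$ uniformly, and we obtain $\|b\|_{L^1}\le2\|u\|_{L^1}/\delta$.
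\end{proof}

\begin{proof}[Proof of Theorem \ref{thm infinite}]
The moments \eqref{moments} are polynomials in $p$, so the Bernoulli convolutions agree for all $p\in(0,1)$. Let $Q:(0,\infty)\to\RR$ be the inverse of $x\mapsto\psi(\e x)$, and let $\Delta=\tilde Q-Q$. Then
\[
a_t(x)=\int_0^\infty t\e{-ty}\bigl(\mathbf 1_{\{x<\tilde Q(y)\}}-\mathbf 1_{\{x<Q(y)\}}\bigr)\dd y,
\]
and for fixed $x$ the integrand does not change sign. Therefore $\int|a_t|=t\int_0^\infty\e{-ty}|\Delta(y)|\dd y$, which is finite for $0<t<1/2$ by Proposition \ref{prop integrable}. It follows that
\[
G(t)=t\int_0^\infty\e{-ty}\Delta(y)\dd y
\]
is holomorphic for $\Re t>0$, equals $\int a_t$ for $t>0$, and satisfies $|G(t)|\le C|t|$ for $\Re t\ge1/2$.

Proposition \ref{prop integrable} also gives $G(t)=G(1-t)$ on $(0,1/2)$. So $G$ extends to an entire function with this symmetry and at most linear growth. By Liouville's theorem it is affine, and by the symmetry it is constant. Uniqueness of Laplace transforms shows that $\Delta$ is constant. This means that $\tilde\psi$ is a rescaling of $\psi$.
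\end{proof}

\section{Non-uniqueness for every $p$ (proof of Theorem \ref{thm non-unique})}\label{sec non-unique}

Profiles are monotone, so two profiles whose difference changes sign are not translates of each other. By Theorem \ref{thm infinite}, their jump partitions have different laws. Our task is thus to find such profiles with the same law of $U-V$. We use the function
\begin{equation}\label{def k}
k(x)=\frac2\pi\,\frac{x-\sin x}{x^3}=\frac1{2\pi}\int_{-1}^1(1-|\xi|)^2\e{\ii\xi x}\dd\xi.
\end{equation}
It is an even probability density, and it is entire of exponential type $1$. Below, $c$ and $C$ are positive constants that may change from line to line. The first formula gives, for real $x$ and $|y|\le1$,
\begin{equation}\label{k bounds}
\frac c{1+x^2}\le k(x)\le\frac C{1+x^2},\qquad|k(x+\ii y)|+|k'(x+\ii y)|\le Ck(x).
\end{equation}
In particular $k*k\le Ck$.

\subsection{From profiles to subordinators}

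Call $A:\RR\to(0,1)$ \emph{admissible} if $A(-\infty)=1$, $A(+\infty)=0$, and $A$ extends holomorphically to the strip $|\Im z|<1$, with
\begin{equation}\label{admissible}
-A'(x)\ge ck(x),\qquad|A'(x+\ii y)|\le Ck(x)\qquad(x\in\RR,\ |y|<1).
\end{equation}

\begin{lemma}\label{lem lift}
Let $A$ be admissible and $t>0$. For all $\sigma>0$ below a threshold that depends only on the constants in \eqref{admissible}, the function $A(\sigma x)^t$ is the profile of some $\psi\in\cS$ with a completely monotone L\'evy density.
\end{lemma}

\begin{proof}
We have $A(x)\ge A(x)-A(x+1)\ge ck(x)$. Cauchy's estimate gives $|A''(x+\ii y)|\le Ck(x)$ for $|y|\le1/2$. Hence, uniformly in $x$,
\[
\frac{A(x+\ii y)}{A(x)}=1+O(y),\qquad\frac{A'(x+\ii y)}{A'(x)}=1+O(y).
\]
So in some strip $|\Im z|<\eta$ the function $H=-t\log A$ is holomorphic and $\Re H'>0$. It follows that $\Im H>0$ in the upper half of this strip.

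For $\sigma\le\eta/\pi$, the function $\psi(s)=H(\sigma\log s)$ is holomorphic on $\CC\setminus(-\infty,0]$, is positive on $(0,\infty)$, and maps the upper half-plane into itself. Such a function is a complete Bernstein function, that is, a Laplace exponent whose L\'evy measure has a completely monotone density \cite[Theorem 6.2]{SSV}. There is no killing since $\psi(0+)=0$. There is no drift since $\psi(s)=O(\log\log s)$ as $s\to\infty$. The L\'evy measure is infinite since $\psi(\infty)=\infty$.
\end{proof}

\subsection{Rational parameters}

Here the examples are explicit.

\begin{proof}[Proof of Theorem \ref{thm non-unique}(b)]
Let $n$ be a common denominator of $P$, fix $\omega>n$, and set
\[
A_\varphi(x)=\int_x^\infty k(y)\dd y+\delta k(x)\cos(\omega x+\varphi),\qquad\varphi\in[0,2\pi).
\]
By \eqref{k bounds}, for small $\delta>0$ these functions are admissible with constants independent of $\varphi$. Lemma \ref{lem lift} gives exponents with profiles $A_\varphi(\sigma x)^n$, for a common $\sigma$. The difference of any two of these profiles changes sign.

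For $p=j/n$ and $d\in\RR$,
\[
\PP(U-V>d/\sigma)=-(n-j)\int A_\varphi(x+d)^jA_\varphi(x)^{n-j-1}A_\varphi'(x)\dd x.
\]
Expand the integrand as $\sum_{|l|\le n}F_l(x)\e{\ii l(\omega x+\varphi)}$, with $F_l$ independent of $\varphi$. Each $F_l$ is a linear combination of products of $n$ translates of $\int_x^\infty k$, $k$ and $k'$. Each product contains a factor $k$ or $k'$, coming from $A'_\varphi$. So $F_l$ is bounded and integrable on $\RR$, and entire of exponential type at most $n$. By the Paley--Wiener theorem its Fourier transform vanishes outside $[-n,n]$. Only $l=0$ contributes to the integral, which is therefore independent of $\varphi$. Lemma \ref{lem difference} completes the proof.
\end{proof}

\subsection{A reference function}

Part (b) covers $p=1/2$. As $1-Z_p\eqd Z_q$, we may assume for part (a) that $r=q/p>1$. Constants may now depend on $r$.

We will find two admissible functions $A_\pm$ and a real kernel $m$ of integral $1$ such that
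\begin{equation}\label{two cycle}
A_\pm(x)=1-\int m(x+y)A_\mp(y)^r\dd y.
\end{equation}
Taking Fourier transforms will show that $A_+$ and $A_-$ lead to the same law of $U-V$. We first solve \eqref{two cycle} with $m=k$ and $A_+=A_-$. We then split this solution in two by adding a fast oscillation to the kernel. For bounded $F$, write
\[
MF(x)=\int k(x+y)F(y)\dd y.
\]

\begin{lemma}\label{lem reference}
There is a smooth function $A$, decreasing from $1$ to $0$, such that $A=1-M(A^r)$. The functions $g=-A'$ and $w=rA^{r-1}$ satisfy
\begin{equation}\label{g}
g=M(wg),\qquad ck\le g\le Ck.
\end{equation}
\end{lemma}

\begin{proof}
\emph{Existence.} Consider the nonincreasing functions $A:[-N,N]\to[0,1]$ with Lipschitz constant at most $\sup k$. They form a compact convex set. Given such an $A$, let $B$ equal $A^r$ on $[-N,N]$, $1$ to the left and $0$ to the right. Then $-{\rm d}B$ is a probability measure, and $(MB)'(x)=\int k(x+y)(-{\rm d}B(y))\in(0,\sup k]$. So $A\mapsto1-MB$ maps the set continuously into itself, and Schauder's theorem gives a fixed point $A_N$. Extend it to $\RR$ by the same formula. With $g_N=-A_N'>0$ and $w_N=rA_N^{r-1}$,
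\begin{equation}\label{gN}
g_N(x)\ge\int_{-N}^Nk(x+y)w_N(y)g_N(y)\dd y.
\end{equation}
A subsequence of $(A_N)$ converges locally uniformly to a nonincreasing solution of $A=1-M(A^r)$. This solution is smooth.

\emph{Limits at infinity.} The limits $a=A(-\infty)\ge b=A(+\infty)$ satisfy $a=1-b^r$ and $b=1-a^r$. Suppose that $(a,b)\ne(1,0)$. Then $0<b\le a<1$, and convexity gives $a<r(1-b)$ and $b<r(1-a)$. Hence
\begin{equation}\label{unstable}
w(-\infty)w(+\infty)=r^2(ab)^{r-1}=\frac{r^2(1-a)(1-b)}{ab}>1.
\end{equation}
Let $J=[L,2L]$ and $N>2L$. Divide \eqref{gN} by $g_N(x)$ and integrate over $J\cup(-J)$ to get
\begin{align*}
2L&\ge\int_J\int_{-J}k(x+y)\Bigl(w_N(y)\frac{g_N(y)}{g_N(x)}+w_N(x)\frac{g_N(x)}{g_N(y)}\Bigr)\dd y\dd x\\
&\ge2\int_J\int_{-J}k(x+y)\sqrt{w_N(x)w_N(y)}\dd y\dd x.
\end{align*}
Let $N\to\infty$ and then $L\to\infty$. Since $L^{-1}\int_J\int_{-J}k(x+y)\dd y\dd x\to1$, we find $w(-\infty)w(+\infty)\le1$. This contradicts \eqref{unstable}, so $(a,b)=(1,0)$.

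\emph{Bounds.} Now $wg=-(A^r)'$ is a probability density, and differentiation gives $g=M(wg)>0$. Restricting this integral to $|y|\le1$ shows that $g\ge ck$. For the upper bound let $G_\pm(t)=\sup_{\pm x\ge t}g(x)\le\sup k$. Splitting the integral at $y=\mp t/2$ gives, for $t>0$,
\[
G_+(t)\le Ct^{-2}+rG_-(t/2),\qquad G_-(t)\le Ct^{-2}+w(t/2)G_+(t/2).
\]
Therefore $t^2G_-(t)\le C+16rw(t/2)\,(t/4)^2G_-(t/4)$. As $w(+\infty)=0$, the function $t^2G_-(t)$ is bounded, and then so is $t^2G_+(t)$.
\end{proof}

We fix $A,g,w$ from now on. Define the norms
\[
\|u\|_0=\sup_x\frac{|u(x)|}{k(x)},\qquad\|u\|_1=\|u\|_0+\|u'\|_0.
\]
Let $\cE_0$ and $\cE_1$ be the corresponding Banach spaces of continuous and of $C^1$ complex functions. By \eqref{k bounds}, $M$ is bounded from $\cE_0$ to $\cE_1$; in particular $g\in\cE_1$. Integrating $g\geq ck$ gives $A\ge ck$, so $w'=-(r-1)wg/A$ is bounded. Thus multiplication by $w$ is bounded on $\cE_1$, and $(A^r)''\in\cE_0$. Put
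\[
\cK u=M(wu),\qquad\ell(u)=\frac{\int wgu}{\int wg^2}.
\]
By \eqref{g}, we have $\cK g=g$, $\ell(\cK u)=\ell(u)$ and $\ell(g)=1$.

\begin{lemma}\label{lem gap}
The operators $I\pm\cK$ are invertible on $\{u\in\cE_1:\ell(u)=0\}$, and $I+\cK$ is invertible on $\cE_1$.
\end{lemma}

\begin{proof}
The Markov transition density $k(x+y)w(y)g(y)/g(x)$ has a stationary density proportional to $wg^2$. By \eqref{g} it is bounded below by a positive constant for $x\in\RR$ and $|y|\le1$. This is Doeblin's condition, so the chain converges geometrically in total variation, uniformly in its starting point. Applying this to $u/g$ gives
\[
\|\cK^nu-\ell(u)g\|_0\le C\gamma^n\|u\|_0
\]
for some $\gamma<1$. The same bound holds in $\cE_1$, because $\cK:\cE_0\to\cE_1$ is bounded. The Neumann series for $(I\pm\cK)^{-1}$ thus converge on $\ker\ell$. Finally, $(I+\cK)g=2g$.
\end{proof}

\begin{lemma}\label{lem osc}
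Let $j\in\{1,2\}$ and $|\omega|\ge2$. If $F\in C^j(\RR)$, the functions $F$ and $F'$ are bounded, and $F^{(j)}\in\cE_0$, then
\[
\|M(\e{\ii\omega\,\cdot}F)\|_1\le C|\omega|^{-j}\|F^{(j)}\|_0.
\]
\end{lemma}

\begin{proof}
Let $k_j$ be the integral in \eqref{def k} with the extra factor $(\ii\xi+\ii\omega)^{-j}$. The Fourier transforms of $k_j$ and $k_j'$ are continuous, piecewise smooth and supported in $[-1,1]$, and their derivatives have total variation $O(|\omega|^{-j})$. Hence $|k_j|+|k_j'|\le C|\omega|^{-j}k$. Since $\partial_y^j[k_j(x+y)\e{\ii\omega y}]=k(x+y)\e{\ii\omega y}$, integration by parts yields
\[
M(\e{\ii\omega\,\cdot}F)(x)=(-1)^j\int k_j(x+y)\e{\ii\omega y}F^{(j)}(y)\dd y.
\]
Now use $k*k\le Ck$.
\end{proof}

\subsection{Splitting the reference function}

We use a Lyapunov--Schmidt reduction. Let $\omega$ be large and $\varphi\in\RR$, and set
\[
\delta=\omega^{-3/2},\qquad\chi(x)=\e{\ii(\omega x+\varphi)}.
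\]
Let $\cX$ be the real Banach space of all $\mathbf x=(u_+,u_-,v_+,v_-,\lambda,\alpha,\beta)$, with $u_\pm\in\cE_1$ real, $v_\pm\in\cE_1$ complex, $\lambda\in\CC$ and $\alpha,\beta\in\RR$, such that
\begin{equation}\label{constraints}
\ell(u_+-u_-)=0,\qquad\ell(v_++v_-)=0,\qquad\Im\ell(v_+-v_-)=0.
\end{equation}
Its norm is the sum of the norms of the components. For $\mathbf x$ in the unit ball of $\cX$, define
\begin{equation}\label{ansatz}
A_\pm=A+\delta u_\pm\pm2\delta\Re\bigl(\chi(g+v_\pm)\bigr).
\end{equation}
These functions are positive for large $\omega$, since $A\ge ck$. Consider the system
\begin{equation}\label{system}
\begin{split}
u_\pm+\delta^{-1}M(A_\mp^r-A^r)&=\pm\alpha g,\\
g+v_\pm\pm(1+\lambda)\delta^{-1}M(\chi A_\mp^r)&=\pm\ii\beta g.
\end{split}
\end{equation}
When $\alpha=\beta=0$ it implies \eqref{two cycle} for a suitable $m$. We remove $\beta$ by choosing the phase $\varphi$, and we then show that $\alpha$ vanishes automatically.

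\begin{proposition}\label{prop system}
For all large $\omega$ there exist $\varphi$ and a solution $\mathbf x\in\cX$ of \eqref{system} with $\beta=0$ and $\|\mathbf x\|\le C\omega^{-1/2}$.
\end{proposition}

\begin{proof}
Call a map from the unit ball of $\cX$ to $\cE_1$ \emph{small} if its supremum norm and its Lipschitz constant are $O(\omega^{-1/2})$, uniformly in $\varphi$. For real $h$ let $N(h)=(A+h)^r-A^r-wh$. Since $|h|/A\le C\|h\|_0$, near $0\in\cE_0$ we have
\[
\|N(h_1)-N(h_2)\|_0\le C(\|h_1\|_0+\|h_2\|_0)\|h_1-h_2\|_0.
\]
Insert into \eqref{system} the expansion
\[
A_\mp^r=A^r+\delta w\bigl[u_\mp\mp\chi(g+v_\mp)\mp\bar\chi(g+\bar v_\mp)\bigr]+N(A_\mp-A).
\]
The terms coming from $N$ have norm and Lipschitz constant $O(\delta)$, so they are small. The terms from the bracket that retain a nonzero power of $\chi$ are small, by Lemma \ref{lem osc} with $j=1$. The term $\delta^{-1}M(\chi A^r)$ is $O(\delta^{-1}\omega^{-2})=O(\omega^{-1/2})$, by the same lemma with $j=2$. Using $\cK g=g$, the system becomes
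\begin{equation}\label{linearised}
\begin{split}
u_\pm+\cK u_\mp\mp\alpha g&=\text{small},\\
v_\pm-\cK\bar v_\mp-\lambda g\mp\ii\beta g&=\lambda\cK\bar v_\mp+\text{small}.
\end{split}
\end{equation}

The left side is a bounded real-linear operator $\mathcal L$ on $\cX$ that does not depend on $\omega$ or $\varphi$. It takes values in the space of quadruples of functions in $\cE_1$, two real and two complex. To see that it is invertible, write $u_\pm=u_s\pm u_d$ and $v_\pm=v_s\pm v_d$. Taking half-sums, half-differences, and real and imaginary parts splits $\mathcal L$ into six independent blocks:
\begin{align*}
&(I+\cK)u_s,&&(I-\cK)u_d-\alpha g,\\
&(I-\cK)\Re v_s-(\Re\lambda)g,&&(I+\cK)\Im v_s-(\Im\lambda)g,\\
&(I+\cK)\Re v_d,&&(I-\cK)\Im v_d-\beta g.
\end{align*}
By \eqref{constraints}, the unknown function ranges over $\ker\ell$ in the four blocks that contain a scalar, and it is unconstrained in the other two. By Lemma \ref{lem gap}, each block is a bijection onto the real functions in $\cE_1$.

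Applying $\mathcal L^{-1}$ turns \eqref{linearised} into a fixed point equation. The term $\lambda\cK\bar v_\mp$ is quadratic. So there is a closed ball around $0$, of radius independent of $\omega$ and $\varphi$, that is mapped into itself with Lipschitz constant at most $1/2$ once $\omega$ is large. Hence \eqref{system} has a unique solution in this ball. It has norm $O(\omega^{-1/2})$ and depends continuously on $\varphi$.

Replace $\varphi$ by $\varphi+\pi$, so that $\chi$ changes sign, and replace $\mathbf x$ by
\[
(u_-,u_+,v_-,v_+,\lambda,-\alpha,-\beta).
\]
This exchanges $A_+$ and $A_-$, and it preserves \eqref{constraints}, \eqref{system} and the ball. Uniqueness gives $\beta(\varphi+\pi)=-\beta(\varphi)$. By the intermediate value theorem, $\beta$ vanishes for some $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm non-unique}(a)]
Take the solution from Proposition \ref{prop system}. By \eqref{ansatz} and \eqref{g}, uniformly in $x$,
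\begin{align*}
-A_\pm'(x)&=g(x)\bigl(1+O(\omega^{-1/2})\bigr),\\
A_+(x)-A_-(x)&=4\delta g(x)\bigl(\cos(\omega x+\varphi)+O(\omega^{-1/2})\bigr).
\end{align*}
Fix $\omega$ so large that $ck\le-A_\pm'\le Ck$ and that $A_+-A_-$ changes sign. Both functions decrease from $1$ to $0$. Let $U_\pm,V_\pm$ be four independent variables with $\PP(U_\pm>x)=A_\pm(x)$ and $\PP(V_\pm>x)=A_\pm(x)^r$. Define
\[
m(t)=k(t)\Bigl(1+2\Re\bigl((1+\lambda)\e{\ii(\omega t+2\varphi)}\bigr)\Bigr),\qquad W(t)=\int_t^\infty m(s)\dd s.
\]
By \eqref{def k}, $\int m=1$. Substituting \eqref{system} with $\beta=0$ into \eqref{ansatz}, and using $A=1-M(A^r)$, we obtain
\begin{equation}\label{almost}
A_\pm(x)\mp\delta\alpha g(x)=1-\int m(x+y)A_\mp(y)^r\dd y=\EE[W(x+V_\mp)].
\end{equation}
The variables $A_\pm(V_\pm)^r$ are uniform on $[0,1]$, so $\EE[A_\pm(V_\pm)]=r/(r+1)$. Evaluating \eqref{almost} at $x=V_\pm$ and taking expectations gives
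\[
\frac r{r+1}\mp\delta\alpha\,\EE[g(V_\pm)]=\EE[W(V_++V_-)].
\]
The right side is the same for both signs, and $g>0$. Therefore $\alpha=0$.

Differentiating \eqref{almost} now gives
\begin{equation}\label{densities}
-A_\pm'(x)=\EE[m(x+V_\mp)].
\end{equation}
The function $m$ is entire, with $|m(x+\ii y)|\le Ck(x)$ for $|y|\le1$, where $C$ now depends on $\omega$. The densities of $V_\pm$ are at most $Ck$. As $k*k\le Ck$, formula \eqref{densities} shows that $A_\pm$ are admissible. It also shows that $\EE[\e{\ii\xi U_\pm}]=\hat m(\xi)\,\EE[\e{-\ii\xi V_\mp}]$, where $\hat m(\xi)=\int m(t)\e{\ii\xi t}\dd t$. Hence
\[
\EE\bigl[\e{\ii\xi(U_+-V_+)}\bigr]=\hat m(\xi)\,\EE\bigl[\e{-\ii\xi(V_++V_-)}\bigr]=\EE\bigl[\e{\ii\xi(U_--V_-)}\bigr].
\]

By Lemma \ref{lem lift}, for small $\sigma$ the functions $f_\pm(x)=A_\pm(\sigma x)^{1/p}$ are profiles of exponents in $\cS$ with completely monotone L\'evy densities. Their $p$th and $q$th powers are the survival functions of $U_\pm/\sigma$ and $V_\pm/\sigma$. By Lemma \ref{lem difference}, the two jump partitions have the same Bernoulli($p$) convolution. Their laws differ because $f_+-f_-$ changes sign.
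\end{proof}

\section{The Poisson--Dirichlet distribution (proof of Theorem \ref{thm PD})}\label{sec PD}

We write $\gamma_a$ and $\beta_{a,b}$ for gamma and beta variables. Variables in the same expression are independent, and a prime denotes an independent copy. A \emph{generalised gamma convolution} (GGC) is a variable distributed as a nonnegative constant plus a variable with Laplace exponent of the form \eqref{Thorin}. We need two known facts.
\begin{itemize}
\item[(i)] If the measure $\tau$ in \eqref{Thorin} has finite mass $\theta$, then $T_t\eqd\gamma_{t\theta}D_t$ for some positive variable $D_t$ \cite[Section 1.4]{JRY}.
\item[(ii)] The quotient of two independent gamma variables is a GGC \cite{Bon79}, and so is the product of two independent GGCs \cite{Bon15}.
\end{itemize}
By \eqref{Z sub}, a jump partition has the same Bernoulli($p$) convolution as $\PD(\theta)$ if and only if
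\begin{equation}\label{gamma ratio}
T_p/T'_q\eqd\gamma_{p\theta}/\gamma'_{q\theta}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm PD}]
(a) We may assume that $p<q$. Let $\vartheta\in(0,\infty]$ be the mass of $\tau$. As $s\to\infty$ we have $s\psi'(s)\to\vartheta$, hence $\psi(s)/\log s\to\vartheta$. Thus, for $z>0$,
\[
\EE[T_p^{-z}]=\frac1{\Gamma(z)}\int_0^\infty s^{z-1}\e{-p\psi(s)}\dd s
\]
is finite if $z<p\vartheta$ and infinite if $z>p\vartheta$.

By \eqref{gamma ratio}, $\EE[T_p^z]\,\EE[T_q^{-z}]$ is finite exactly when $-p\theta<z<q\theta$. Let $0<z<q\theta$. Then $\EE[T_p^z]<\infty$. Also $\EE[T_q^z]<\infty$, since $T_q$ is bounded by a finite sum of copies of $T_p$. Considering the moment of order $-z$ of the quotient, we see that $\EE[T_p^{-z}]<\infty$ if and only if $z<p\theta$. As $p\theta<q\theta$, this forces $\vartheta=\theta$.

Now insert (i) into \eqref{gamma ratio} and take logarithms. The characteristic function of $\log(\gamma_{p\theta}/\gamma'_{q\theta})$ has no real zeros, so $D_p/D'_q=1$ a.s. By independence, $D_p$ is constant. Hence $\psi$ is a rescaling of $\theta\log(1+s)$.

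(b) Let $a=\theta/2$, and for $b>0$ put
\[
R_b=\gamma_{a+b}/\beta_{a,b}\eqd\gamma_{a+b}\,(1+\gamma_b/\gamma_a).
\]
This is a GGC by (ii). It has no constant term, because its support reaches $0$. So $R_b\eqd T_{1/2}$ for some $\psi_b\in\cT$. Since $\gamma_{a+b}\beta_{a,b}\eqd\gamma_a$,
\[
\frac{R_b}{R_b'}=\frac{\gamma_{a+b}\,\beta'_{a,b}}{\gamma'_{a+b}\,\beta_{a,b}}\eqd\frac{\gamma_a}{\gamma_a'},
\]
which is \eqref{gamma ratio} for $p=1/2$. For $z>0$, the moment $\EE[R_b^{-z}]$ is finite exactly when $z<a+b$. Thus no $\psi_b$ is a rescaling of another, and their jump partitions have different laws by Theorem \ref{thm infinite}.
\end{proof}

\section{Comments}\label{sec comments}

\subsection{Numbers of blocks}

In view of \eqref{moments}, Theorem \ref{thm infinite} says that the one-dimensional laws of the block counts $K_n$, $n\ge1$, determine $\psi\in\cS$ up to rescaling. No finite number of them does. Indeed, $\EE[p^{K_n}]$ is a polynomial of degree at most $n$. So the partitions of Theorem \ref{thm non-unique}(b) share the law of $K_n$ for all $n<|P|$.

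\subsection{Further questions}

Theorems \ref{thm infinite} and \ref{thm non-unique} settle the uniqueness problem in $\cS$ for single parameters, for infinite sets of parameters, and for all sets of rationals. They do not cover the remaining finite sets.

\begin{question}
Is there a finite set of parameters whose Bernoulli convolutions determine every jump partition? It would need at least two elements, one of them irrational.
\end{question}

The exponents constructed in Section \ref{sec non-unique} are of order $1/\log(1/s)$ as $s\to0$. Their subordinators therefore have no finite moments of positive order, and the following is left open.

\begin{question}
Let $p\ne1/2$. Does uniqueness hold among subordinators with exponential moments? Does Theorem \ref{thm PD}(a) hold with $\cS$ in place of $\cT$?
\end{question}

\end{document}
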